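\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{On the singular values of large empirical autocovariance matrices between the past and the future: a short proof.}
\author{Claude}
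\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract} Loubaton and Tieplova found a deterministic equivalent for the squared singular values of the past--future sample autocovariance matrix of a high-dimensional Gaussian white noise, and proved that almost surely none of them lies away from its support. A short self-contained proof is given under the same assumptions. The resolvent is evaluated only at a fixed distance from the real axis, and a Gaussian test function shows that this is enough. The probability of an outlier is shown to be exponentially small, and the description of the support is also recovered.

\section{Introduction.}

\subsection{The problem and the results.}

Fix an integer $L\ge1$. For each $N$, let $M=M(N)$ be an integer and $R_N$ an $M\times M$ hermitian matrix. We assume that, for some constants $0<a\le b$,
\begin{equation}\label{eq:assumptions}
c_N=\frac{ML}{N}\to c_*\in(0,+\infty),\qquad aI\le R_N\le bI .
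\end{equation}
Let $X_N$ be an $M\times(N+2L-1)$ matrix with i.i.d.\ standard complex Gaussian entries, and let $y_1,\dots,y_{N+2L-1}$ be the columns of $R_N^{1/2}X_N$. The past and the future are the $ML\times N$ block-Hankel matrices
\[
W_{p,N}=\frac1{\sqrt N}\,(y_{k+j-1})_{1\le k\le L,\ 1\le j\le N},\qquad
W_{f,N}=\frac1{\sqrt N}\,(y_{k+j-1})_{L<k\le 2L,\ 1\le j\le N}.
\]
The object of study is $\Sigma_N=W_{f,N}W_{p,N}^*W_{p,N}W_{f,N}^*$. Its empirical eigenvalue distribution is denoted $\hat\nu_N$, and its resolvent $Q_N(z)=(\Sigma_N-z)^{-1}$. For $z\in\C^+$, the canonical equation
\begin{equation}\label{eq:canonical}
t=\frac1M\Tr R_NT,\qquad T=-\Big(zI+\frac{zc_Nt}{1-zc_N^2t^2}\,R_N\Big)^{-1}
\end{equation}
has exactly one solution $(t_N(z),T_N(z))$ for which $t$ and $zt$ belong to $\C^+$. The function $\frac1M\Tr T_N$ is the Stieltjes transform of a probability measure $\nu_N$, whose support is denoted $\cS_N$.

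The main result of Loubaton and Tieplova \cite{LT} is that $\nu_N$ describes the whole spectrum of $\Sigma_N$. Almost surely, $\hat\nu_N-\nu_N\to0$ weakly, and an interval that stays away from the sets $\cS_N$ contains no eigenvalue for $N$ large enough \cite[Theorem 3]{LT}. We prove all these statements without using any result of \cite{LT}. The last one is obtained in a stronger form: for each $\epsilon>0$ there is $\gamma>0$ such that, for $N$ large enough,
\begin{equation}\label{eq:main}
\pr\big(\Sigma_N\text{ has an eigenvalue }\lambda\text{ with }\dist(\lambda,\cS_N)\ge\epsilon\big)\le e^{-\gamma N}.
\end{equation}

\subsection{Motivation.}

The order of a state-space model is commonly estimated by counting the significant singular values of the past--future sample autocovariance matrix. When $M$ and $N$ are comparable, one must know where noise alone puts these singular values, and (\ref{eq:main}) gives this information.

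A single outlier has mass of order $1/N$, so weak convergence cannot detect it. The usual remedy is to estimate the resolvent up to the real axis, with errors that are polynomial in $1/\im z$. Keeping track of this dependence is a large part of the work in \cite{LT}. The point of this paper is that it is unnecessary. An error $\cO(N^{-2})$ on one fixed horizontal segment, with an arbitrary constant, already excludes outliers.

\subsection{On the literature.}

The limit distribution for $L=1$ and $R_N=I$ was found in \cite{LPY}. The closest work is \cite{LT}, which follows Haagerup and Thorbj{\o}rnsen \cite{HT}. It solves four coupled systems of integration by parts identities, and proves the stability of (\ref{eq:canonical}) near the real axis through lower bounds on three determinants. It then passes to smooth test functions by an inversion lemma, and needs a second variance estimate, of order $N^{-4}$. It also relies on an earlier theorem on the extreme singular values of block-Hankel matrices \cite{Lou}. These steps are replaced here by one integration by parts, one scalar inequality (Lemma \ref{le:contraction}), one Cauchy integral (Lemma \ref{le:gauss}) and Gaussian concentration.

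We know of no later proof written for this model, but general theorems offer other routes. It is noted in \cite{LT} that \cite{Male,BC} could be adapted. One may now also think of the polynomial method \cite{CGH}, or apply \cite[Theorem 2.10]{BBH} to a linearization of $\Sigma_N$. The absence of outliers is then contained in the quoted theorem. In \cite{BBH}, it is proved by an interpolation towards a free semicircular model, a bound on crossings, and estimates of high moments of the resolvent. One must afterwards still derive (\ref{eq:canonical}) for the free model and identify its spectrum with $\cS_N$. The argument below needs no free model, and once (\ref{eq:canonical}) has been derived with its error term, it ends in one page. The Gaussian comparison argument of \cite{CY} concerns extreme eigenvalues, whereas (\ref{eq:main}) also covers the inner gaps of $\cS_N$.

Several ingredients are borrowed. Linearization and the matrix form of the integration by parts come from \cite{HT}. The two symmetries of Lemma \ref{le:symmetry} are those of \cite{LT}. Lemma \ref{le:contraction} is a Schwarz--Pick inequality, of a kind used for fixed point equations in \cite{HRS,Louart,Chouard}. Reaching the deterministic model by enlarging the dimensions is familiar from \cite{HT,BBH}, and concluding by concentration is standard \cite[Section 5.5]{AGZ}. Section \ref{sec:support} follows the method of \cite{SC}, with the change of variable of \cite{LT}.

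The step that we have not met in this context is Lemma \ref{le:gauss}, although putting an exponential weight in a Cauchy integral is a classical device that goes back to Carleman. The closest criteria we know are \cite[Lemma 5.5.5]{AGZ} and the exclusion principle of Huang and Xu \cite[Theorem 2.1]{HX}. They also exploit positivity, but they need the Stieltjes transform at heights that decay like a power of $N$.

\subsection{Overview of the paper.}

Sections \ref{sec:poincare} and \ref{sec:ipp} show that a normalized trace of $\ex Q_N$ solves a scalar equation up to $\cO(N^{-2})$. Section \ref{sec:equivalent} deduces both the existence of $\nu_N$ and the convergence. Section \ref{sec:outliers} proves (\ref{eq:main}), which completes the proof of the main result. Section \ref{sec:support} is a complement, not used elsewhere, which recovers the description of $\cS_N$ in \cite[Theorem 2]{LT}.

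\section{Notations and standard tools.}

The index $N$ is often dropped. We put $n=ML$, and $\tr=\frac1M\Tr$ on $M\times M$ matrices. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The Stieltjes transform of a scalar or matrix-valued measure $\sigma$ is $s_\sigma(z)=\int(\lambda-z)^{-1}d\sigma(\lambda)$.

A point $z\in\C\setminus\R^+$ is written $z=\zeta^2$ with $\zeta\in\C^+$. In all estimates, $\zeta$ ranges over a fixed compact set $\mathcal K\subset\C^+$. The positive constants $C$ and $\kappa$, and those implied by $\cO(\cdot)$, depend only on $\mathcal K$, $L$, $a$, $b$, and on positive lower and upper bounds for $c$. The way they depend on $\mathcal K$ plays no role.

We use four textbook facts. See \cite{PS} for the first two, \cite{Ledoux} for the third, and \cite[Section 4.4]{Ver} for the last.

\begin{proposition}\label{prop:tools}
Let $\xi$ be a standard real Gaussian vector, and let $\psi$ be a complex $\mathcal C^1$ function such that $\psi$ and $\nabla\psi$ have polynomial growth.
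\begin{enumerate}
\item[(i)] (Integration by parts.) $\ex\,\xi_i\psi(\xi)=\ex\,\partial_i\psi(\xi)$.
\item[(ii)] (Poincar\'e--Nash inequality.) $\var\psi(\xi)\le\ex\|\nabla\psi(\xi)\|^2$.
\item[(iii)] (Concentration.) If $\pr(\xi\in\mathcal A)\ge1/2$, then $\pr(\dist(\xi,\mathcal A)\ge r)\le e^{-r^2/2}$ for $r>0$.
\item[(iv)] An $m_1\times m_2$ standard complex Gaussian matrix $X$ satisfies $\ex\|X\|^p\le C_p(m_1+m_2)^{p/2}$ for $p\ge1$.
\end{enumerate}
\end{proposition}
Below, $\xi$ is the vector of the real and imaginary parts of the entries of $\sqrt2X_N$.

\section{Linearization and use of the Poincar\'e--Nash inequality.}\label{sec:poincare}

We first replace $\Sigma$ by a matrix which is linear in $X$. Put
\[
V=\begin{pmatrix}W_p&0\\0&W_f\end{pmatrix},\qquad
J=\begin{pmatrix}0&I_N\\I_N&0\end{pmatrix},\qquad
\cV=\begin{pmatrix}0&V\\V^*&0\end{pmatrix},\qquad
Z=\begin{pmatrix}\zeta I_{2n}&0\\0&J\end{pmatrix}.
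\]
Each of the $2L$ block rows of $V$ is a submatrix of $N^{-1/2}R^{1/2}X$ padded with zeros. Hence the linear map $X\mapsto V$ satisfies
\begin{equation}\label{eq:V}
\|V\|\le\sqrt{2Lb/N}\,\|X\|,\qquad \|V\|_F\le\sqrt{2Lb/N}\,\|X\|_F .
\end{equation}
By Proposition \ref{prop:tools}(iv), each moment of $\|V\|$ is bounded.

The hermitian matrix $VJV^*$ has zero diagonal blocks, and off-diagonal blocks $W_pW_f^*$ and $W_fW_p^*$. The second diagonal block of $\bQ=(VJV^*-\zeta)^{-1}$ is therefore $\zeta Q(\zeta^2)$. Block multiplication shows that
\begin{equation}\label{eq:G}
G:=(\cV-Z)^{-1}=\begin{pmatrix}G_{11}&G_{12}\\G_{21}&G_{22}\end{pmatrix}
=\begin{pmatrix}I\\JV^*\end{pmatrix}\bQ\begin{pmatrix}I&VJ\end{pmatrix}-\begin{pmatrix}0&0\\0&J\end{pmatrix}.
\end{equation}
In particular, $G_{11}=\bQ$, $\im G\ge0$, and $\|G\|\le1+(1+\|V\|^2)/\im\zeta$.

\begin{lemma}\label{le:variance}
For every deterministic matrix $F$, we have $\var\big(\frac1N\Tr FG\big)\le C\|F\|^2N^{-2}$.
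\end{lemma}
{\bf Proof.} Since $dG=-G\,d\cV\,G$, the Schwarz inequality and (\ref{eq:V}) give
\[
\Big|d\,\frac1N\Tr FG\Big|\le\frac1N\|GFG\|_F\,\|d\cV\|_F\le\frac CN\|F\|\,\|G\|^2\,\|dX\|_F .
\]
As $\ex\|G\|^4\le C$, the claim follows from Proposition \ref{prop:tools}(ii). $\blacksquare$

\section{Evaluation of $\ex\{Q\}$ by integration by parts.}\label{sec:ipp}

Write $\cV=\sum_i\xi_iA_i$ with deterministic $A_i$, and put $\Gamma(B)=\sum_iA_iBA_i$. Thus $\Gamma(B)=\ex\,\cV B\cV$ when $B$ is deterministic. To compute $\Gamma$, we write
\[
V=\frac1{\sqrt N}\sum_{k=1}^{2L}E_kR^{1/2}XS_k .
\]
Here $E_k$ embeds $\C^M$ as the $k$-th block of $\C^{2n}$. The $(N+2L-1)\times2N$ matrix $S_k$ is $(e_k,\dots,e_{k+N-1},0,\dots,0)$ if $k\le L$, and $(0,\dots,0,e_k,\dots,e_{k+N-1})$ if $k>L$, where $(e_j)$ is the canonical basis. The identities $\ex XBX^*=(\Tr B)I$, $\ex X^*BX=(\Tr B)I$ and $\ex XBX=0$ give
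\begin{equation}\label{eq:Gamma}
\Gamma(G)=\sum_{k,l=1}^{2L}\begin{pmatrix}\beta_{kl}\,E_kRE_l^*&0\\0&\alpha_{kl}\,S_k^*S_l\end{pmatrix},\qquad
\alpha_{kl}=\frac1N\Tr RE_k^*G_{11}E_l,\quad \beta_{kl}=\frac1N\Tr S_kG_{22}S_l^* .
\end{equation}
The expectation of this matrix involves only the two numbers
\[
\alpha=\sum_{k>L}\ex\alpha_{kk}=\frac\zeta N\,\ex\Tr(I_L\otimes R)Q(\zeta^2),\qquad \beta=\frac1{2N}\,\ex\Tr G_{22}.
\]

\begin{lemma}\label{le:symmetry}
We have $\ex\,\Gamma(G)=\diag(\beta\,I_{2L}\otimes R,\ \alpha I_{2N})$.
\end{lemma}
{\bf Proof.} Let $D_1,D_2$ be unitary, with $D_2J=JD_2$, and put $D=\diag(D_1,D_2)$. Replacing $V$ by $D_1VD_2^*$ changes $G$ into $DGD^*$. If this replacement preserves the law of $V$, then $\ex G$ commutes with $D$. We use this twice.

The modulation $y_m\mapsto e^{im\theta}y_m$ corresponds to $D_1=\diag(e^{i(k-1)\theta}I_M)_{k\le2L}$ and $D_2=I_2\otimes\diag(e^{-ij\theta})_{j\le N}$. Since $\theta$ is arbitrary, the off-diagonal $M\times M$ blocks of $\ex G_{11}$ vanish, and the four $N\times N$ blocks of $\ex G_{22}$ are diagonal. Now $\beta_{kl}$ only involves the entries $(j,j')$ of one of these four blocks for which $j+k=j'+l$. Hence $\ex\alpha_{kl}=\ex\beta_{kl}=0$ if $k\ne l$.

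The time reversal $y_m\mapsto y_{N+2L-m}$ reverses the order of the $2L$ block rows and of the $2N$ columns of $V$, and the latter permutation commutes with $J$. Hence $\sum_{k\le L}\ex\alpha_{kk}=\alpha$, and the two diagonal blocks of $\ex G_{22}$ have the same trace. Finally, $S_k^*S_k$ equals $\diag(I_N,0)$ for $k\le L$ and $\diag(0,I_N)$ for $k>L$. So $\ex\beta_{kk}=\beta$ for all $k$, and (\ref{eq:Gamma}) gives the result. $\blacksquare$

\medskip
For $u\in\C^+$, we define
\begin{equation}\label{eq:Phi}
h(u)=\frac{u}{1-u^2},\qquad \bT(u)=-\big(\zeta+h(u)R\big)^{-1},\qquad \Phi(u)=c\tr R\,\bT(u).
\end{equation}
The function $h(u)=-\frac1{2N}\Tr(J+u)^{-1}$ is the Stieltjes transform of $\frac12(\delta_{-1}+\delta_1)$. In particular $\im h(u)>0$, so that $\bT(u)$ is well defined. We also note that
\begin{equation}\label{eq:lip}
\|(\zeta+vR)^{-1}-(\zeta+v'R)^{-1}\|\le b\,(\im\zeta)^{-2}\,|v-v'|\qquad\text{if }\im v\ge0,\ \im v'\ge0 .
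\end{equation}

\begin{proposition}\label{prop:approx}
We have $\im\alpha\ge\kappa$ and, for every deterministic $n\times n$ matrix $F$,
\begin{equation}\label{eq:approx}
\frac1n\Tr F\big(\zeta\,\ex Q(\zeta^2)-I_L\otimes\bT(\alpha)\big)=\cO(\|F\|N^{-2}).
\end{equation}
In particular, $\alpha=\Phi(\alpha)+\cO(N^{-2})$.
\end{proposition}
{\bf Proof.} We have $\im\bQ\ge(|\zeta|+\|V\|^2)^{-2}\im\zeta$. By Jensen's inequality,
\[
\im\alpha\ge ca\,(|\zeta|+\ex\|V\|^2)^{-2}\im\zeta\ge\kappa .
\]
Moreover $\im\beta\ge0$. By Lemma \ref{le:symmetry}, the matrix
\[
K=Z+\ex\Gamma(G)=\diag\big(I_{2L}\otimes(\zeta+\beta R),\ J+\alpha\big)
\]
thus satisfies $\im K\ge\min(\im\zeta,\kappa)I$, whence $\|K^{-1}\|\le C$.

Integration by parts gives $\ex\,\cV G=\sum_iA_i\,\ex\,\partial_iG=-\ex\,\Gamma(G)G$. Taking expectations in $(\cV-Z)G=I$, we get
\[
\ex G+K^{-1}=-K^{-1}\,\ex\big[(\Gamma(G)-\ex\Gamma(G))\,G\big].
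\]
By (\ref{eq:Gamma}), $\Gamma(G)$ is a sum of $8L^2$ terms $\chi_jB_j$, where $\chi_j=\frac1N\Tr B_j'G$ and $B_j,B_j'$ are deterministic with norm at most $\max(1,b)$. For a deterministic $F'$, the Schwarz inequality and Lemma \ref{le:variance} therefore yield
\begin{equation}\label{eq:master}
\frac1N\Tr F'(\ex G+K^{-1})=-\sum_j\ex\Big[(\chi_j-\ex\chi_j)\,\frac1N\Tr F'K^{-1}B_jG\Big]=\cO(\|F'\|N^{-2}).
\end{equation}
The choice $F'=\diag(0,I_{2N})$ gives $\beta=h(\alpha)+\cO(N^{-2})$. The choice $F'=\diag(0_n,F,0_{2N})$, together with (\ref{eq:lip}), then gives (\ref{eq:approx}). The last statement is the case $F=I_L\otimes R$. $\blacksquare$

\section{The deterministic equivalent.}\label{sec:equivalent}

\subsection{Solving the canonical equation.}

With $z=\zeta^2$ and $u=c\zeta t$, equation (\ref{eq:canonical}) reads
\begin{equation}\label{eq:fixed}
u=\Phi(u),\qquad \zeta T=\bT(u).
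\end{equation}
The next inequality provides both uniqueness and stability.

\begin{lemma}\label{le:contraction}
Put $\delta=\im\zeta/b$. For $u,v\in\C^+$,
\[
|\Phi(u)-\Phi(v)|^2\le\rho(u)\rho(v)\,|u-v|^2,\qquad\text{where }\ \rho(u)=\frac{\im\Phi(u)}{\im u\,(1+\delta\im u)} .
\]
\end{lemma}
{\bf Proof.} The matrices $R$, $\bT(u)$, $\bT(v)$ and their adjoints commute, and $(\im\zeta)I\ge\delta R$. Hence
\[
\Phi(u)-\Phi(v)=(h(u)-h(v))\,c\tr R^2\bT(u)\bT(v),\qquad
\im\Phi(u)\ge(\delta+\im h(u))\,c\tr R^2\bT(u)\bT(u)^* .
\]
Since $h$ is the Stieltjes transform of a probability measure, we have
\[
|h(u)-h(v)|^2\le\frac{\im h(u)}{\im u}\,\frac{\im h(v)}{\im v}\,|u-v|^2,\qquad \im h(u)\le\frac1{\im u}.
\]
Apply the Schwarz inequality to $\tr R^2\bT(u)\bT(v)$, and use $\frac{\im h(u)}{\delta+\im h(u)}\le\frac1{1+\delta\im u}$. $\blacksquare$

\begin{proposition}\label{prop:canonical}
For $z\in\C^+$, equation (\ref{eq:canonical}) has a unique solution with $t,zt\in\C^+$. The function $T_N$ is the Stieltjes transform of a positive matrix-valued measure $\tau_N$ on $\R^+$ of mass $I_M$, and the probability measures $\nu_N=\tr\tau_N$ have bounded first moments. For $\zeta\in\mathcal K$, the number $u_N=c\zeta t_N(\zeta^2)$ and the matrix $T_N(\zeta^2)$ satisfy (\ref{eq:fixed}), and $\im u_N\ge\kappa$.
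\end{proposition}
{\bf Proof.} Fix $N$, and let $\Sigma^{(m)}$ be built like $\Sigma$ from the data $(mM,mN,I_m\otimes R)$. This changes neither $c$, nor $\Phi$, nor the constants of Proposition \ref{prop:approx}. For a Borel set $A$, let $\tau^{(m)}(A)$ be the average of the $mL$ diagonal $M\times M$ blocks of $\ex\,\mathbf 1_A(\Sigma^{(m)})$. This is a positive measure on $\R^+$ of mass $I_M$. Its first moment is bounded uniformly in $m$ and $N$, because $\|\Sigma\|\le\|V\|^4$. A subsequence thus converges weakly to a measure $\tau_N$ with the same properties.

Put $T_N=s_{\tau_N}$ and $t_N=\tr RT_N$. The number $\alpha$ attached to $\Sigma^{(m)}$ is $\alpha^{(m)}=c\zeta\tr R\,s_{\tau^{(m)}}(\zeta^2)$. It tends to $u_N$ along the subsequence, so $\im u_N\ge\kappa$. Taking $F=I_{mL}\otimes F_0$ in (\ref{eq:approx}), with $F_0$ arbitrary, we see that $\zeta s_{\tau^{(m)}}(\zeta^2)-\bT(\alpha^{(m)})\to0$. Hence $\zeta T_N(\zeta^2)=\bT(u_N)$, and therefore $u_N=\Phi(u_N)$. As $\mathcal K$ is arbitrary, (\ref{eq:canonical}) holds for all $z\in\C^+$.

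For such $z$, we have $\im t_N>0$ and $\im zt_N\ge0$, since $\tr R\tau_N$ is a nonzero positive measure on $\R^+$. Thus $w=czt-1/(ct)$ lies in $\C^+$ when $t=t_N(z)$. In terms of $w$, equation (\ref{eq:canonical}) becomes
\begin{equation}\label{eq:w}
T=\frac wz(R-w)^{-1},\qquad czt=g(w),\qquad\text{where }\ g(w)=c\tr R^2(R-w)^{-1}-c\tr R .
\end{equation}
Since $g$ maps $\C^+$ into itself, $zt_N\in\C^+$.

Finally, let $t$ be any solution with $t,zt\in\C^+$. As $\zeta$ is a positive multiple of $z+|z|$, the point $u=c\zeta t$ is a fixed point of $\Phi$ in $\C^+$. We have $\rho<1$ at each such point, so $u=u_N$ by Lemma \ref{le:contraction}. $\blacksquare$

\subsection{Convergence.}

\begin{theorem}\label{th:equivalent}
Let $(F_N)$ be deterministic $n\times n$ matrices with $\|F_N\|\le1$. Uniformly on each compact subset of $\C\setminus\R^+$,
\begin{equation}\label{eq:rate}
\frac1n\Tr F_N\big(\ex Q_N(z)-I_L\otimes T_N(z)\big)=\cO(N^{-2}).
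\end{equation}
For each $z\in\C\setminus\R^+$, we have $\frac1n\Tr F_N(Q_N(z)-I_L\otimes T_N(z))\to0$ almost surely. Moreover, $\hat\nu_N-\nu_N\to0$ weakly almost surely.
\end{theorem}
{\bf Proof.} For $N$ large, $|\Phi(\alpha)-\alpha|\le\delta\kappa^2$, and so $\rho(\alpha)\le1$. Also $\rho(u_N)\le(1+\delta\kappa)^{-1}$. Proposition \ref{prop:approx} and Lemma \ref{le:contraction} give
\[
|\alpha-u_N|\le CN^{-2}+(1+\delta\kappa)^{-1/2}\,|\alpha-u_N| .
\]
Hence $|h(\alpha)-h(u_N)|\le\kappa^{-2}|\alpha-u_N|=\cO(N^{-2})$. By (\ref{eq:lip}), we may replace $\bT(\alpha)$ by $\bT(u_N)=\zeta T_N(\zeta^2)$ in (\ref{eq:approx}). This proves (\ref{eq:rate}).

The second claim follows from Lemma \ref{le:variance} and the Borel--Cantelli lemma. In particular, almost surely, $s_{\hat\nu_N}-s_{\nu_N}\to0$ on a countable dense subset of $\C^+$. The sequence $(\nu_N)$ is tight. Along any subsequence on which it converges weakly, $\hat\nu_N$ has the same limit, by the continuity theorem for Stieltjes transforms. This gives the last claim. $\blacksquare$

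\section{Absence of eigenvalues away from the support.}\label{sec:outliers}

\begin{theorem}\label{th:main}
For each $\epsilon>0$, there is $\gamma>0$ such that (\ref{eq:main}) holds for $N$ large enough. In particular, let $\kappa_1\in\R$ and $\kappa_2\in\R\cup\{+\infty\}$ satisfy $(\kappa_1-\epsilon,\kappa_2+\epsilon)\cap\cS_N=\varnothing$ for all large $N$. Then, almost surely, $\Sigma_N$ has no eigenvalue in $[\kappa_1,\kappa_2]$ for all large $N$.
\end{theorem}

The proof rests on the following deterministic lemma. Working at a fixed height costs only a small power of the error, and (\ref{eq:rate}) has a full factor $N$ to spare.

\begin{lemma}\label{le:gauss}
Let $\sigma,\nu$ be probability measures on $\R$. Let $x\in\R$, $d>0$, $\eta=d/4$ and $0<\Delta\le1/e$. Assume that $\nu((x-d,x+d))=0$, and that $|s_\sigma-s_\nu|\le\Delta$ on the segment $[x-d,x+d]+i\eta$. Then
\[
\sigma([x-\eta,x+\eta])\le(d+4)\,\Delta^{7/8}.
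\]
\end{lemma}
{\bf Proof.} We may take $x=0$. Let $\varphi(z)=e^{-\ell z^2}$, where $\ell$ is defined by $e^{-\ell d^2}=\Delta$. Then $\ell d^2\ge1$, $e^{\ell\eta^2}=\Delta^{-1/16}$, and $\int\varphi\,d\nu\le\Delta$. Cauchy's formula in the strip $|\im z|\le\eta$ gives $\varphi(\lambda)=\frac1\pi\im\int_{\R+i\eta}\varphi(z)(\lambda-z)^{-1}dz$ for real $\lambda$. Therefore
\[
\int\varphi\,d(\sigma-\nu)=\frac1\pi\im\int_{\R}\varphi(y+i\eta)\,(s_\sigma-s_\nu)(y+i\eta)\,dy .
\]
Here $|\varphi(y+i\eta)|=\Delta^{-1/16}e^{-\ell y^2}$. We bound $|s_\sigma-s_\nu|$ by $\Delta$ when $|y|\le d$, and by $2/\eta=8/d$ otherwise. Since $\int_{|y|>d}e^{-\ell y^2}dy\le\Delta/(\ell d)\le d\Delta$, we obtain
\[
\int\varphi\,d\sigma\le\Delta+\frac{2d+8}{\pi}\,\Delta^{15/16}\le(d+4)\,\Delta^{15/16}.
\]
It remains to note that $\varphi\ge0$ on $\R$, and $\varphi\ge\Delta^{1/16}$ on $[-\eta,\eta]$. $\blacksquare$

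\medskip\noindent
{\bf Proof of Theorem \ref{th:main}.} Put $d=\epsilon/2$ and $\eta=d/4$. Choose $\Lambda$ such that $\pr(\|V\|>\Lambda)\le1/4$ for all $N$. The set
\[
\mathcal I_N=\{x\in[0,\Lambda^4]:\ \dist(x,\cS_N)\ge d\}
\]
is covered by at most $1+\Lambda^4/\eta$ intervals $[x-\eta,x+\eta]$ with $x\in\mathcal I_N$. By (\ref{eq:rate}), the Stieltjes transforms of $\ex\hat\nu_N$ and $\nu_N$ differ by at most $CN^{-2}$ on the fixed segment $[-d,\Lambda^4+d]+i\eta$. By Lemma \ref{le:gauss}, the expected number of eigenvalues in $\mathcal I_N$ is thus
\[
n\,\ex\hat\nu_N(\mathcal I_N)=\cO(N\cdot N^{-7/4})\to0 .
\]
Let $\mathcal A_N$ be the set of matrices $X$ for which $\|V\|\le\Lambda$ and every eigenvalue of $\Sigma$ is at distance less than $d$ from $\cS_N$. Since $0\le\Sigma\le\|V\|^4I$, we have shown that $\pr(\mathcal A_N)\ge1/2$ for $N$ large.

Define $r>0$ by $(\Lambda+r)^4-\Lambda^4=d$. Suppose that $\|X-X'\|_F\le r\sqrt{N/(2Lb)}$ for some $X'\in\mathcal A_N$, and let $V',\Sigma'$ be built from $X'$. By (\ref{eq:V}), $\|V-V'\|\le r$. Expanding the product of four factors that defines $\Sigma$ gives $\|\Sigma-\Sigma'\|\le d$. By Weyl's inequality, every eigenvalue of $\Sigma$ is then at distance less than $2d=\epsilon$ from $\cS_N$. Proposition \ref{prop:tools}(iii) now gives (\ref{eq:main}), with $\gamma=r^2/(2Lb)$.

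For the second statement, every point of $[\kappa_1,\kappa_2]$ is at distance at least $\epsilon$ from $\cS_N$ when $N$ is large, and the Borel--Cantelli lemma applies. $\blacksquare$

\section{Recovering the description of $\cS_N$.}\label{sec:support}

In this section $N$ is fixed. With $g$ as in (\ref{eq:w}), put
\[
f(v)=c\tr R(R-v)^{-1},\qquad\text{so that }\ g(v)=vf(v),\qquad\text{and}\qquad \phi(v)=g(v)(g(v)-v)=v^2f(v)(f(v)-1).
\]
The rational function $\phi$ has its poles at the eigenvalues of $R$, and $\phi(v)\sim(c\tr R)\,v$ at infinity.

\begin{theorem}\label{th:support}
The measure $\nu_N$ is the sum of $(1-1/c)_+\,\delta_0$ and of a measure with a continuous density on $(0,+\infty)$. Consider the real points at which $g<0$ and $\phi$ has a local extremum, together with the point $0$ if $c\le1$. Their number is even. If they are denoted $w_1<\dots<w_{2q}$, then the values $x_j=\phi(w_j)$ are strictly increasing, and
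\[
\cS_N=\{0\}\cup[x_1,x_2]\cup\dots\cup[x_{2q-1},x_{2q}].
\]
Moreover, $x_1=0$ if $c\le1$, and $x_1>0$ if $c>1$.
\end{theorem}
{\bf Proof.} Let $U$ be the set of real $v$, other than the poles, such that $g(v)<0$ and $\phi'(v)>0$.

\emph{Step 1: boundary values.} By (\ref{eq:w}), the function $w(z)=czt(z)-1/(ct(z))$ satisfies
\begin{equation}\label{eq:inverse}
czt=g(w),\qquad \frac1{ct}=g(w)-w,\qquad \phi(w)=z .
\end{equation}
Its cluster set at a real point $x$ is connected and lies in the finite set $\phi^{-1}(x)$. So $w$ extends continuously to $\C^+\cup\R$ and avoids the poles. By (\ref{eq:w}), $T$ extends continuously to $\R\setminus\{0\}$, and Stieltjes inversion gives the continuous density.

\emph{Step 2: $\phi$ is increasing on $U$.} For real $v_1,v_2$, write $g_i=g(v_i)$, $g_i'=g'(v_i)$, $f_i'=f'(v_i)$, and denote divided differences at $(v_1,v_2)$ by brackets. From $\phi=g^2-v^2f$ we get
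\begin{equation}\label{eq:divided}
[\phi]=-(g_1+g_2)(1-[g])-v_1v_2[f],\qquad \phi'=-2g(1-g')-v^2f' .
\end{equation}
We have $f'>0$ and $g'>0$. Thus, where $\phi'>0$, the conditions $g<0$ and $g'<1$ are equivalent. The Schwarz inequality gives $[g]^2\le g_1'g_2'$ and $[f]^2\le f_1'f_2'$. For $v_1,v_2\in U$, it follows that
\[
-(g_1+g_2)(1-[g])\ge2\sqrt{g_1g_2(1-g_1')(1-g_2')}>\sqrt{v_1^2f_1'\,v_2^2f_2'}\ge v_1v_2[f],
\]
that is, $[\phi]>0$.

\emph{Step 3: a real $x\ne0$ lies outside $\cS_N$ if and only if $x\in\phi(U)$.} If $x\notin\cS_N$, then $t$ is real and analytic near $x$, with $t'>0$ and $(xt)'\ge0$, and $t\ne0$ by (\ref{eq:inverse}). Hence $w'>c(xt)'=g'(w)w'\ge0$. This gives $g'(w)<1$ and $\phi'(w)=1/w'>0$, so $w(x)\in U$.

Conversely, let $x=\phi(v)\ne0$ with $v\in U$, and let $\omega$ be the local inverse of $\phi$ with $\omega(x)=v$. Define $\tilde t$ by $1/(c\tilde t)=g(\omega)-\omega$. Then $cz\tilde t=g(\omega)$, so $\tilde t$ solves the canonical equation in the form (\ref{eq:w}). Both $\tilde t$ and $z\tilde t$ are real on the real axis, and they have a positive derivative at $x$ because $0<g'(v)<1$. They thus map a small upper half-disc into $\C^+$. By uniqueness, $t=\tilde t$ and $w=\omega$ there. So $T$ is hermitian on the real axis near $x$, and $x\notin\cS_N$.

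\emph{Step 4: the origin.} For $x<0$ we have $t(x)>0$. Hence $w(x)<0$, and $f(w(x))<1$ by (\ref{eq:inverse}). By Step 3, $w$ increases on $(-\infty,0)$ and takes its values in $U$. It goes from $-\infty$ to a zero $w(0)$ of $\phi$. Now $f$ increases from $0$ to $c$ on $(-\infty,0]$. So $w(0)=0\notin U$ if $c\le1$. If $c>1$, then $w(0)$ is the negative root of $f=1$, which lies in $U$ because $\phi'=v^2f'$ there. In both cases $1/(ct)\to0$ at the origin, so $0\in\cS_N$. By (\ref{eq:w}),
\[
\nu_N(\{0\})=-w(0)\tr(R-w(0))^{-1}=1-f(w(0))/c=(1-1/c)_+ .
\]

\emph{Step 5: conclusion.} The set $U$ is defined by rational inequalities and contains all $v$ of large modulus. It stays away from the poles, since $g'<1$ on it. Write its components in increasing order as $(-\infty,w_1),(w_2,w_3),\dots,(w_{2q},+\infty)$, and put $x_j=\phi(w_j)$. Steps 2 to 4 give the formula for $\cS_N$ and the claims on $x_1$, with $w_1=0$ if $c\le1$. No interval $[x_{2j-1},x_{2j}]$ is reduced to a point. Such a point would be an atom, and the only possible atom is at $0$ when $c>1$, in which case $x_1>0$.

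At an endpoint $w_j\ne0$ we have $\phi'\ge0$ and $g\le0$, so (\ref{eq:divided}) forces $g<0$. The nonzero endpoints are therefore exactly the points of $\{g<0\}$ at which $\phi'$ changes sign. $\blacksquare$

\begin{remark}
The singularities at the origin found in \cite{LT} for $c\le1$ can be read from the same formulas. As $z\to0$, we have $t\sim w/z$ and $s_{\nu_N}\sim(\tr R^{-1})\,w/z$. Also $z\sim-c(1-c)w^2$ if $c<1$, and $z\sim(\tr R^{-1})\,w^3$ if $c=1$. The branch is fixed by $w<0$ for $z<0$. As $x\downarrow0$, this gives $w(x)\sim i\sqrt{x/(c(1-c))}$ in the first case, and $w(x)\sim e^{2i\pi/3}(x/\tr R^{-1})^{1/3}$ in the second. The density thus blows up like $x^{-1/2}$ and $x^{-2/3}$ respectively.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGZ} G.~W. Anderson, A. Guionnet, O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.

\bibitem{BBH} A.~S. Bandeira, M.~T. Boedihardjo, R. van Handel, Matrix concentration inequalities and free probability, \emph{Invent. Math.} 234 (2023), 419--487.

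\bibitem{BC} S.~T. Belinschi, M. Capitaine, Spectral properties of polynomials in independent Wigner and deterministic matrices, \emph{J. Funct. Anal.} 273 (2017), 3901--3963.

\bibitem{CGH} C.-F. Chen, J. Garza-Vargas, R. van Handel, A new approach to strong convergence II. The classical ensembles, arXiv:2412.00593.

\bibitem{Chouard} C. Chouard, Quantitative deterministic equivalent of sample covariance matrices with a general dependence structure, arXiv:2211.13044.

\bibitem{CY} B. Collins, Y. Yamagishi, A Sudakov--Fernique proof of Lehner-type edge bounds for matrix-valued GUE sums, arXiv:2606.21137.

\bibitem{HT} U. Haagerup, S. Thorbj{\o}rnsen, A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group, \emph{Ann. of Math.} 162 (2005), 711--775.

\bibitem{HRS} J.~W. Helton, R. Rashidi Far, R. Speicher, Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints, \emph{Int. Math. Res. Not.} (2007), rnm086.

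\bibitem{HX} J. Huang, S. Xu, Support of Dyson Brownian motion, arXiv:2609.01770.

\bibitem{Ledoux} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, American Mathematical Society, 2001.

\bibitem{LPY} Z. Li, G. Pan, J. Yao, On singular value distribution of large-dimensional autocovariance matrices, \emph{J. Multivariate Anal.} 137 (2015), 119--140.

\bibitem{Louart} C. Louart, A concentration of measure framework to study convex problems and other implicit formulation problems in machine learning, arXiv:2010.09877.

\bibitem{Lou} P. Loubaton, On the almost sure location of the singular values of certain Gaussian block-Hankel large random matrices, \emph{J. Theoret. Probab.} 29 (2016), 1339--1443.

\bibitem{LT} P. Loubaton, D. Tieplova, On the behaviour of large empirical autocovariance matrices between the past and the future, arXiv:1911.08933.

\bibitem{Male} C. Male, The norm of polynomials in large random and deterministic matrices, \emph{Probab. Theory Related Fields} 154 (2012), 477--532.

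\bibitem{PS} L. Pastur, M. Shcherbina, \emph{Eigenvalue Distribution of Large Random Matrices}, American Mathematical Society, 2011.

\bibitem{SC} J.~W. Silverstein, S.-I. Choi, Analysis of the limiting spectral distribution of large dimensional random matrices, \emph{J. Multivariate Anal.} 54 (1995), 295--309.

\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
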